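\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\ }

\begin{document}

\title{\Large\textsc{A short proof of the optimal decay rates for the
compressible Navier--Stokes--Poisson system in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li, Matsumura and Zhang proved that a small $H^l\cap L^1$ perturbation of
a constant state of the compressible Navier--Stokes--Poisson system in
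$\R^3$ gives a global solution, whose density perturbation and momentum
decay in $L^2$ at the optimal rates $(1+t)^{-3/4}$ and $(1+t)^{-1/4}$. We
give a short, self-contained proof of this theorem, including the lower
bounds and the $L^q$ rates for $2\le q\le\infty$. Global existence and all
the upper bounds follow from one energy inequality, written in a Sobolev
norm dilated by the diffusion length. The nonlinear terms are handled by
the basic calculus in $H^s$ and scaling. The proof works for every $l\ge3$.
\end{abstract}

\section{Introduction and main results}

A viscous fluid of charged particles, moving in its own electric field
against a uniform background charge, is described by the compressible
Navier--Stokes--Poisson (NSP) system. Its initial value problem in $\R^3$
reads
\begin{gather}
 \partial_t\rho+\dv m=0, \label{nsp1}\\
 \partial_tm+\dv\big(\tfrac{m\otimes m}{\rho}\big)+\nabla p(\rho)
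  +\rho\nabla\Phi
  =\mu\Delta\big(\tfrac m\rho\big)+(\mu+\nu)\nabla\dv\big(\tfrac m\rho\big),
  \label{nsp2}\\
 -\lambda^2\Delta\Phi=\rho-\bar\rho,\qquad
  \Phi\to0\ \text{ as }|x|\to\infty, \label{nsp3}\\
 (\rho,m)|_{t=0}=(\rho_0,m_0). \label{nsp4}
\end{gather}
Here $\rho>0$, $m$, $u=m/\rho$ and $\Phi$ are the density, momentum,
velocity and electrostatic potential. The constants satisfy
$\bar\rho,\lambda,\mu>0$ and $\frac23\mu+\nu\ge0$. The pressure $p$ is
smooth on $(0,\infty)$, with $p'>0$.

Without the electric field, small global solutions were constructed by
Matsumura and Nishida \cite{MN}, who recovered the dissipation of the
density by adding a cross term to the energy. Three classical ways of
proving decay matter for us. Matsumura \cite{M} weighted the energy of the
$k$-th derivatives by $(1+t)^k$. Umeda, Kawashima and Shizuta \cite{UKS}
applied the energy method to each Fourier mode of a linear
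hyperbolic-parabolic system. Schonbek \cite{S} introduced Fourier
splitting, which reduces decay to an estimate on a shrinking ball of
frequencies. Time weights are combined with $L^1$ information or with
Fourier splitting in many later works, for instance \cite{LK,LLY}.

For the NSP system, Li, Matsumura and Zhang \cite{LMZ} discovered that the
momentum generated by $L^1$ data decays more slowly than the density, by a
factor $t^{1/2}$. They compute the Green function, expand it at low and
high frequencies, and prove $L^2$ and $L^q$ multiplier bounds for its
entries. Duhamel estimates for each unknown and each low-order derivative
are then coupled with a high-order energy estimate.

Wang \cite{W}, following Guo and Wang \cite{GW}, removed the spectral
analysis. He puts $\nabla\Phi$ on the same footing as $u$, closes an
energy estimate at each order of differentiation by Gagliardo--Nirenberg
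inequalities, propagates an $\dot H^{-s}$ norm, and interpolates. Xu and
Zhang \cite{XZ} recently extended this method to a fractional system and
proved lower bounds for specially constructed data. In this scheme the
rates of \cite{LMZ} correspond to $s=\frac12$, and they are just missed,
because $\nabla\Phi(0)\notin\dot H^{-1/2}$ when
$\int(\rho_0-\bar\rho)\,dx\ne0$. Negative Besov norms, as used by Sohinger
and Strain \cite{SS} for the Boltzmann equation, do reach such endpoints.
Upper bounds for the NSP system in critical Besov spaces were obtained by
Chikami and Danchin \cite{CD}, by Shi and Xu \cite{SX}, and, with a pure
energy method, by Shi \cite{Shi}. These works allow rougher data and rely
on Littlewood--Paley product estimates.

Our purpose is a shorter proof of the three theorems of \cite{LMZ}. We take
$U=(\nabla\Phi,u)$ as the unknown and measure the solution in the norm
\begin{equation}\label{norm}
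 \|h\|_{s,R}^2=\int_{\R^3}(1+R^2|\xi|^2)^s\,|\wh h(\xi)|^2\,d\xi,
\end{equation}
with $s=l$ and $R=(1+\varepsilon t)^{1/2}$. Up to a power of $R$, this is
the $H^s$ norm of $h(R\,\cdot)$. Hence products are estimated by the
algebra property of $H^s$, and scaling supplies the powers of $t$. For the
same reason, a bound on this one norm contains the decay of the
derivatives and of all the $L^q$ norms. The dissipation controls the norm
outside the ball $|\xi|\le1/R$. Inside the ball we need only the crude
bound $|\wh U|\lesssim|\xi|^{-1}$, which holds initially and persists as
long as the norm stays bounded.

We first state the result on global existence and $L^2$ decay.

\begin{theorem}\label{thm1}
Let $l\ge3$. There is $\delta_0>0$ such that, if
\[
 \delta:=\|(\rho_0-\bar\rho,m_0)\|_{H^l\cap L^1}\le\delta_0,
\]
then \eqref{nsp1}--\eqref{nsp4} has a unique global solution with $\rho>0$
and
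\begin{equation}\label{class}
\begin{gathered}
 \rho-\bar\rho\in C^0(\R_+;H^l)\cap C^1(\R_+;H^{l-1}),\qquad
 m\in C^0(\R_+;H^l)\cap C^1(\R_+;H^{l-2}),\\
 \Phi\in C^0(\R_+;L^6),\qquad \nabla\Phi\in C^0(\R_+;H^{l+1}).
\end{gathered}
\end{equation}
It is classical if $l\ge4$. For $t\ge0$ and integers $k$,
\begin{align}
 \|\nabla^k(\rho-\bar\rho)(t)\|_{L^2}&\le C\delta(1+t)^{-\frac34-\frac k2},
   &&0\le k\le l-1,\label{dec1}\\
 \|\nabla^k(m,\nabla\Phi)(t)\|_{L^2}&\le C\delta(1+t)^{-\frac14-\frac k2},
   &&0\le k\le l.\label{dec2}
\end{align}
\end{theorem}

When the perturbation carries a net charge, each of the three quantities
attains its rate.

\begin{theorem}\label{thm2}
In Theorem~\ref{thm1}, suppose also that $n_0=\rho_0-\bar\rho$ satisfies
$|\wh n_0(\xi)|\ge c_0>0$ near $\xi=0$. Then there are $c_1,t_0>0$ such
that, for all $t\ge t_0$,
\begin{gather*}
 c_1(1+t)^{-\frac34}\le\|(\rho-\bar\rho)(t)\|_{L^2}\le C(1+t)^{-\frac34},\\
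 c_1(1+t)^{-\frac14}\le\|m(t)\|_{L^2}\le C(1+t)^{-\frac14},\\
 c_1(1+t)^{-\frac14}\le\|\nabla\Phi(t)\|_{L^2}\le C(1+t)^{-\frac14}.
\end{gather*}
\end{theorem}

The $L^q$ rates require no further regularity.

\begin{theorem}\label{thm3}
For $2\le q\le\infty$ and $t\ge0$, the solution of Theorem~\ref{thm1}
satisfies
\begin{align*}
 \|(\rho-\bar\rho)(t)\|_{L^q}&\le C\delta(1+t)^{-\frac32(1-\frac1q)},\\
 \|(m,\nabla\Phi)(t)\|_{L^q}&\le C\delta(1+t)^{-\frac32(1-\frac1q)+\frac12}.
\end{align*}
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1--1.3 of \cite{LMZ}. There $k\le1$,
and one assumes $l\ge4$ in the first two theorems and $l\ge5$ in the third.
\end{remark}

\begin{remark}
The ingredients, taken separately, are known. The choice of unknown
follows \cite{W}. Lemma~\ref{mode} is an instance of the method of
\cite{MN,UKS}, and a low-frequency version for the NSP system is in
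\cite[Lemma~3.1]{Shi}. For integer $s$, the norm \eqref{norm} is equivalent
to the time-weighted energy of \cite{M}, and reading it as a dilation is
the point of view of self-similar variables, as in \cite{GaW}. Inequality
\eqref{split} is the splitting of \cite{S}, and Proposition~\ref{linlow}
condenses the phase computation of \cite{LMZ}.

What we contribute is the observation that the nonlinear estimate closes
in the dilated norm as a whole (Lemma~\ref{main}). This removes the Green
function and multiplier bounds of \cite{LMZ}. It also removes the
order-by-order estimates, the interpolation inequalities and the
negative-norm estimates of the energy proofs. The linear system is solved
explicitly only for Theorem~\ref{thm2}, and only where
$|\xi|\sim t^{-1/2}$. We quote nothing beyond textbook facts on Sobolev
spaces and on the linear transport equation. In particular, no local
existence theorem for the NSP system is assumed.
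\end{remark}

\noindent\textbf{Notations.}
The positive constants $C,c$ depend only on $l$ and on the coefficients of
the system. The Fourier transform is unitary, and
$\langle z,w\rangle=\operatorname{Re}(z\cdot\bar w)$ for complex vectors.
The inner products of $L^2$ and of \eqref{norm} are $(\cdot,\cdot)$ and
$(\cdot,\cdot)_{s,R}$. We write $P$ both for the orthogonal projection
onto gradient fields and for its symbol $\xi\otimes\xi/|\xi|^2$. We set
\[
 \cL=\mu\Delta+(\mu+\nu)\nabla\dv{},\qquad \sigma=\mu+\tfrac12\nu>0.
\]
Taking $\bar\rho$, $\lambda/\sqrt{\bar\rho}$, $\sqrt{p'(\bar\rho)}$ and
$p'(\bar\rho)$ as the units of density, time, velocity and potential, we
may and do assume $\bar\rho=\lambda=p'(1)=1$. This multiplies $\mu$ and
$\nu$ by the same positive number.

\medskip
Section~\ref{sec2} gives an energy inequality for one Fourier mode of the
linearized system. Theorems~\ref{thm1} and~\ref{thm2} are proved in
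Section~\ref{sec3}, and Theorem~\ref{thm3} in Section~\ref{sec4}.

\section{Energy analysis of the linearized system}\label{sec2}

In terms of the field $E=\nabla\Phi$ and the velocity, the linearized NSP
system with sources is
\begin{equation}\label{lin}
 \partial_tE=P(u+f),\qquad \partial_tu-\cL u+(1-\Delta)E=g,\qquad E=PE.
\end{equation}
We always write $U=(E,u)$, $Q=(f,g)$ and $n=-\dv E$. Since $E$ is a
gradient,
\begin{equation}\label{nE}
 |\wh n|=|\xi|\,|\wh E|,\qquad \nabla n=-\Delta E.
\end{equation}
For fixed $\xi\ne0$, the system \eqref{lin} becomes the ordinary
differential equation
\begin{equation}\label{ode}
 \partial_t\wh E=P(\wh u+\wh f),\qquad
 \partial_t\wh u+A\wh u+(1+|\xi|^2)\wh E=\wh g,\qquad \wh E=P\wh E,
\end{equation}
where $A=\mu|\xi|^2I+(\mu+\nu)\xi\otimes\xi$. As $\mu+\nu>0$, we have
$\mu|\xi|^2I\le A\le2\sigma|\xi|^2I$. In all our applications $Q$ is
continuous in time with values in $L^1$, so $\wh Q$ is continuous.

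Fix $\beta\in(0,\frac12]$ with $(1+\sigma^2)\beta<\mu$, and define
\[
 e(t,\xi)=(1+|\xi|^2)|\wh E|^2+|\wh u|^2+2\kappa\langle\wh u,\wh E\rangle,
 \qquad \kappa=\frac{\beta|\xi|^2}{1+|\xi|^2}.
\]
Since $\kappa\le\frac12$,
\begin{equation}\label{equiv}
 \tfrac12\big(|\wh n|^2+|\wh U|^2\big)\le e
 \le\tfrac32\big(|\wh n|^2+|\wh U|^2\big).
\end{equation}

\begin{lemma}\label{mode}
Every solution of \eqref{ode} satisfies
\begin{equation}\label{point}
 \partial_te+c|\xi|^2|\wh U|^2
 \le C|\wh Q|\,|\wh U|+2\langle\wh f,\wh{\nabla n}\rangle,
\end{equation}
and
\begin{equation}\label{low}
 |\wh U(t,\xi)|\le C|\wh U(0,\xi)|+C\int_0^t|\wh Q(\tau,\xi)|\,d\tau
 \qquad\text{for }|\xi|\le1.
\end{equation}
\end{lemma}

\begin{proof}
When $e$ is differentiated, the two terms
$\pm(1+|\xi|^2)\langle\wh u,\wh E\rangle$ cancel, and we get
\begin{align*}
 \tfrac12\partial_te={}&-\langle A\wh u,\wh u\rangle+\kappa|P\wh u|^2
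   -\kappa\langle A\wh u,\wh E\rangle-\beta|\xi|^2|\wh E|^2\\
 &+\langle\wh f,\wh E+\kappa P\wh u\rangle
   +\langle\wh g,\wh u+\kappa\wh E\rangle+\langle\wh f,|\xi|^2\wh E\rangle.
\end{align*}
Because $\kappa\le\beta\min(1,|\xi|^2)$, the first line on the right is at
most
\[
 -|\xi|^2\big((\mu-\beta)|\wh u|^2-2\sigma\beta|\wh u|\,|\wh E|
   +\beta|\wh E|^2\big).
\]
The quadratic form in parentheses is positive definite by the choice of
$\beta$. With \eqref{nE}, this proves \eqref{point}. For $|\xi|\le1$, $e$
is comparable to $|\wh U|^2$, and \eqref{point} gives
$\partial_te\le C|\wh Q|\sqrt e$. Integration yields \eqref{low}.
\end{proof}

\section{Time decay in $L^2$}\label{sec3}

Throughout, $n_0=\rho_0-1$ and $E_0=\nabla(-\Delta)^{-1}n_0$, so that
$|\wh E_0|=|\wh n_0|/|\xi|$.

\subsection{A lower bound for the linear system}

The next proposition is used only for Theorem~\ref{thm2}. Let
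\[
 \Omega_t=\{\xi\in\R^3:\ 1\le\sqrt t\,|\xi|\le2\}.
\]

\begin{proposition}\label{linlow}
Suppose that $|\wh n_0|\ge c_0>0$ near the origin. Let $U_*=(E_*,u_*)$
solve \eqref{lin} with $Q=0$ and $U_*(0)=(E_0,0)$. Then, for all large $t$,
\[
 \|\wh E_*(t)\|_{L^2(\Omega_t)}\ge c\,c_0t^{-\frac14},\qquad
 \|\wh u_*(t)\|_{L^2(\Omega_t)}\ge c\,c_0t^{-\frac14}.
\]
\end{proposition}

\begin{proof}
By \eqref{ode}, $\wh E_*=y\wh E_0$ and $\wh u_*=y'\wh E_0$, where
\[
 y''+2\sigma|\xi|^2y'+(1+|\xi|^2)y=0,\qquad y(0)=1,\quad y'(0)=0.
\]
For small $\xi$, put
$\omega=(1+|\xi|^2-\sigma^2|\xi|^4)^{1/2}=1+\frac12|\xi|^2+O(|\xi|^4)$. Then
\[
 y=\mathrm e^{-\sigma|\xi|^2t}
   \Big(\cos\omega t+\frac{\sigma|\xi|^2}{\omega}\sin\omega t\Big),\qquad
 y'=-\mathrm e^{-\sigma|\xi|^2t}\,\frac{1+|\xi|^2}{\omega}\sin\omega t.
\]
Writing $\xi=\eta/\sqrt t$, we obtain, uniformly for $1\le|\eta|\le2$,
\[
 (y,y')=\mathrm e^{-\sigma|\eta|^2}
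 \big(\cos(t+\tfrac12|\eta|^2),\,-\sin(t+\tfrac12|\eta|^2)\big)+O(t^{-1}).
\]
The function
$\theta\mapsto\int_{1\le|\eta|\le2}\cos^2(\theta+\frac12|\eta|^2)\,d\eta$
is continuous, positive and periodic, so it has a positive minimum. Taking
$\theta=t$ and $\theta=t+\frac\pi2$, we see that both $y$ and $y'$ have
$L^2(\Omega_t)$ norm at least $ct^{-3/4}$ for large $t$. Finally,
$|\wh E_0|\ge\frac12c_0\sqrt t$ on $\Omega_t$ for large $t$.
\end{proof}

\subsection{Decay for the nonlinear system}

\subsubsection{Reformulation and the dilated norms}

Let $n=\rho-1$ and $E=\nabla\Phi$, so that \eqref{nsp3} reads $n=-\dv E$.
A gradient field in $L^2$ is determined by its divergence, so \eqref{nsp1}
is equivalent to $\partial_tE=Pm$. We write \eqref{nsp2} as an equation
for $u$ and use $\nabla n+E=(1-\Delta)E$. The problem
\eqref{nsp1}--\eqref{nsp4} is then equivalent to \eqref{lin} with
$Q=Q(U)$ given by
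\begin{equation}\label{Q}
\begin{gathered}
 f=nu,\qquad g=-u\cdot\nabla u+a(n)\cL u+b(n)\nabla n,\\
 a(n)=-\frac n{1+n},\qquad b(n)=1-\frac{p'(1+n)}{1+n},
\end{gathered}
\end{equation}
and with initial value $U_0=(E_0,u_0)$, where $u_0=m_0+a(n_0)m_0$. Note
that $a(0)=b(0)=0$.

From the definition \eqref{norm},
\begin{equation}\label{der}
 \|h\|_{0,R}=\|h\|_{L^2},\qquad \|\nabla^kh\|_{s,R}\le R^{-k}\|h\|_{s+k,R}.
\end{equation}
The other properties we need are the usual ones, rescaled.

\begin{lemma}\label{calc}
Let $F$ be smooth on $(-1,1)$ with $F(0)=0$. With constants depending only
on $s$ and $F$, and in particular not on $R>0$,
\begin{align}
 \|h\|_{L^q}&\le CR^{\frac3q-\frac32}\|h\|_{2,R},
   &&2\le q\le\infty,\label{sob}\\
 \|hw\|_{s,R}&\le CR^{-\frac32}\|h\|_{s,R}\|w\|_{s,R},
   &&s\ge2,\label{alg}\\
 \|F(h)\|_{s,R}&\le C\|h\|_{s,R},
   &&s\ge2,\ |h|\le\tfrac12,\label{comp}\\
 |(\dv(hv),h)_{s,R}|&\le CR^{-\frac52}\|v\|_{s+1,R}\|h\|_{s,R}^2,
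   &&s\ge3,\ h\in H^{s+1}.\label{trans}
\end{align}
\end{lemma}

\begin{proof}
For $R=1$, the first three are the Sobolev embedding, the algebra property
and the composition estimate in $H^s(\R^3)$; see
\cite[Chapters~1 and~2]{BCD}. For the fourth, write
$\dv(hv)=h\,\dv v+v\cdot\nabla h$. The algebra property handles the first
term. The second is covered by Kato's inequality
\[
 |(v\cdot\nabla h,h)_{H^s}|\le C\|v\|_{H^s}\|h\|_{H^s}^2,\qquad s>\tfrac52,
\]
which follows from the commutator estimate of \cite{KP} and one
integration by parts. For general $R$, apply these inequalities to the
dilated functions and use
$\|h\|_{s,R}=R^{3/2}\|h(R\,\cdot)\|_{H^s}$.
\end{proof}

We have $|\wh E_0|\le C\delta/|\xi|$, and $|\xi|^{-1}$ is locally square
integrable in $\R^3$. Together with Lemma~\ref{calc} for $R=1$, this gives,
for small $\delta$,
\begin{equation}\label{data}
 \|(n_0,U_0)\|_{H^l}+\|u_0\|_{L^1}\le C\delta,\qquad
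 |\wh U_0(\xi)|\le\frac{C\delta}{|\xi|}\quad\text{for }|\xi|\le1.
\end{equation}

\subsubsection{Global existence and decay}

We construct the solution by Friedrichs' method. For $N\ge1$, let $J_N$ be
the Fourier projection onto $\{|\xi|\le N\}$. The \emph{truncated problem}
is \eqref{lin} with source $J_NQ(U)$ and initial value $J_NU_0$. It is an
ordinary differential equation in the Hilbert space
$\{U\in L^2:\ J_NU=U,\ PE=E\}$, on which all Sobolev norms are equivalent.
Its right-hand side is Lipschitz on bounded subsets of
$\{\|n\|_{L^\infty}\le\frac12\}$. For small $\delta$ it therefore has a
local solution, which continues as long as $U$ stays bounded in $L^2$ and
$|n|\le\frac14$.

For this solution, \eqref{point} and \eqref{low} hold with the
untruncated source $Q=Q(U)$. Indeed, the truncation has no effect for
$|\xi|\le N$, and $\wh U=0$ for $|\xi|>N$.

Given $\varepsilon\in(0,1]$, set
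\[
 R=(1+\varepsilon t)^{1/2},\qquad X(t)=\|(n,U)(t)\|_{l,R},\qquad
 Y(t)=\|U(t)\|_{l+1,R}.
\]
By \eqref{nE} and $R\ge1$, we have $X\le Y$. The following lemma is the
main estimate of the paper.

\begin{lemma}\label{main}
There are $\varepsilon,\delta_0,C>0$, independent of $N$, such that for
$\delta\le\delta_0$ the solution of the truncated problem is global,
satisfies $|n|\le\frac14$, and obeys
\begin{equation}\label{bound}
 R^2X(t)^2+\int_0^tY(\tau)^2\,d\tau\le C\delta^2R,\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Consider an interval of existence $[0,T]$ on
which $\Lambda:=\sup_{[0,T]}X\le\varepsilon$. By \eqref{sob},
$|n|\le\frac14$ there if $\varepsilon$ is small. The constants in Steps~1
and~2 do not depend on $\varepsilon$.

\step{Step 1: The nonlinear terms.}
Since $n=-\dv E$, each component of $Q$ in \eqref{Q} is a linear
combination of products $hw$, where $h$ is $a(n)$, $b(n)$ or a component
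of $u$, and $w$ is a component of $\nabla U$ or $\nabla^2U$. By
\eqref{comp} and \eqref{der},
\[
 \|h\|_{l,R}\le CX,\qquad \|w\|_{L^2}\le R^{-1}X,\qquad
 \|w\|_{l-1,R}\le R^{-1}Y.
\]
The Cauchy--Schwarz inequality and \eqref{alg} now give
\begin{equation}\label{Qest}
 \|Q\|_{L^1}\le CR^{-1}X^2,\qquad \|Q\|_{l-1,R}\le CR^{-\frac52}XY,
\end{equation}
while \eqref{trans} gives
\begin{equation}\label{Test}
 |(f,\nabla n)_{l,R}|=|(\dv(nu),n)_{l,R}|\le CR^{-\frac52}X^2Y.
\end{equation}

\step{Step 2: The energy inequality.}
Let
\[
 W=R^2(1+R^2|\xi|^2)^l,\qquad K(t)=\int_{\R^3}We\,d\xi.
\]
By \eqref{equiv}, $\frac12R^2X^2\le K\le\frac32R^2X^2$. Since
$\partial_tR^2=\varepsilon$, we have
$\partial_tW\le(l+1)\varepsilon(1+R^2|\xi|^2)^l$. Multiply \eqref{point}
by $W$ and integrate in $\xi$. Using the Cauchy--Schwarz inequality, and
then \eqref{Qest}, \eqref{Test} and $X\le\min(\varepsilon,Y)$, we find
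\begin{align*}
 K'+cR^2\|\nabla U\|_{l,R}^2
 &\le C\varepsilon X^2+CR^2\|Q\|_{l-1,R}\,Y+2R^2|(f,\nabla n)_{l,R}|\\
 &\le C\varepsilon Y^2.
\end{align*}
Splitting the integral that defines $Y^2$ at $|\xi|=1/R$ gives
\begin{equation}\label{split}
 Y^2\le2R^2\|\nabla U\|_{l,R}^2+2^{l+1}\int_{|\xi|\le1/R}|\wh U|^2\,d\xi.
\end{equation}
We now fix $\varepsilon$ so small that the term $C\varepsilon Y^2$ is
absorbed. The result is
\begin{equation}\label{energy}
 K'+cY^2\le C\int_{|\xi|\le1/R}|\wh U|^2\,d\xi.
\end{equation}

\step{Step 3: Low frequencies and closure.}
Note that $\int_0^tR(\tau)^{-1}d\tau\le2R(t)/\varepsilon$. Hence
\eqref{low}, \eqref{data} and the $L^1$ bound in \eqref{Qest} yield
\[
 |\wh U(t,\xi)|\le\frac{C\delta}{|\xi|}+C\Lambda^2R
 \le\frac{C(\delta+\Lambda^2)}{|\xi|}\qquad\text{for }|\xi|\le1/R.
\]
The right side of \eqref{energy} is thus at most
$C(\delta+\Lambda^2)^2R^{-1}$. We integrate in time and use
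$K(0)\le C\delta^2$ to get
\begin{equation}\label{close}
 R^2X(t)^2+\int_0^tY^2\,d\tau\le C_1^2(\delta+\Lambda^2)^2R,
 \qquad 0\le t\le T.
\end{equation}
Here $C_1$ is independent of $N$ and $T$, and we take it so large that
$X(0)\le C_1\delta$. Choose $\delta_0$ with $3C_1\delta_0\le\varepsilon$
and $9C_1^2\delta_0\le1$. If $\Lambda\le3C_1\delta$, then
$\Lambda\le\varepsilon$ and $\Lambda^2\le\delta$, so \eqref{close} gives
$\Lambda\le2C_1\delta$. By continuity, $X\le2C_1\delta$ on the whole
interval of existence. The solution is therefore global, and \eqref{close}
becomes \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Existence.} Let $U^N$ be the truncated solutions, and fix $T>0$. By
\eqref{bound}, $U^N$ is bounded in $L^\infty(0,T;H^{l+1}\times H^l)$ and
in $L^2(0,T;H^{l+1})$. By the equations, $\partial_tU^N$ is bounded in
$L^\infty(0,T;L^2)$. The Rellich and Arzel\`a--Ascoli theorems give a
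subsequence converging to some $U$ in $C^0([0,T];H^3(B)\times H^2(B))$,
for every $T$ and every ball $B$.

In particular, $n^N$ and $u^N$ converge locally uniformly. So $Q(U^N)$,
which is bounded in $L^2((0,T)\times\R^3)$, tends to $Q(U)$ in
$L^2_{\rm loc}$, and $J_NQ(U^N)$ tends weakly to $Q(U)$. Thus $U$ solves
\eqref{lin}, \eqref{Q} with initial value $U_0$. It is locally Lipschitz in
time with values in $L^2$, and $|n|\le\frac14$. By weak lower
semicontinuity it satisfies \eqref{bound}. It also satisfies \eqref{Qest},
whose proof did not use the equations.

\emph{Continuity in time.} We have $u\in L^2(0,T;H^{l+1})$ and, by
\eqref{Qest}, $\partial_tu\in L^2(0,T;H^{l-1})$. These two properties
imply $u\in C^0([0,T];H^l)$ (the Lions--Magenes lemma). Next,
\[
 \partial_tn+u\cdot\nabla n=-(1+n)\dv u\in L^2(0,T;H^l).
\]
For $l>\frac52$, a linear transport equation with velocity and source in
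$L^2(0,T;H^l)$ and initial value in $H^l$ has a solution in
$C^0([0,T];H^l)$ \cite[Theorem~3.19]{BCD}. That solution equals $n$, by
the $L^2$ energy estimate. By \eqref{nE}, it follows that
$E\in C^0([0,T];H^{l+1})$.

By Sobolev's inequality, the gradient field $E$ has a potential
$\Phi\in C^0([0,T];L^6)$. It lies in $W^{1,6}$, and so vanishes at
infinity. With $\rho=1+n$ and $m=\rho u$, the rest of \eqref{class} is read
from \eqref{nsp1} and \eqref{nsp2}. For $l\ge4$, Sobolev embedding shows
that the solution is classical.

\emph{Decay.} By \eqref{bound}, $X\le C\delta R^{-1/2}$. Apply \eqref{alg}
to $m=u+nu$, and \eqref{nE} and \eqref{der} to $n$. This gives
\begin{equation}\label{final}
 \|(m,E)\|_{l,R}\le C\delta R^{-\frac12},\qquad
 \|n\|_{l-1,R}\le R^{-1}\|E\|_{l,R}\le C\delta R^{-\frac32}.
\end{equation}
Since $R^2$ is comparable to $1+t$, the estimates \eqref{dec1} and
\eqref{dec2} follow from \eqref{der}.

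\emph{Uniqueness.} Let $U_1$ be the solution just constructed. Let $U_2$
come from another solution in the class \eqref{class}, with the same data.
On $[0,T]$ its density stays in a compact subset of $(0,\infty)$, and
$n_i,u_i$ are bounded in $H^3\subset W^{1,\infty}\cap W^{2,3}$. Denote
differences by a tilde, as in $\tilde u=u_1-u_2$, and let
$Z=\|(\tilde n,\tilde E,\tilde u)\|_{L^2}$. Testing the two equations for
the difference with $(1-\Delta)\tilde E$ and $\tilde u$ gives
\[
 \tfrac12(Z^2)'+\mu\|\nabla\tilde u\|_{L^2}^2
 \le(\tilde f,\tilde E+\nabla\tilde n)+(\tilde g,\tilde u).
\]
Here $\tilde f=n_1\tilde u+\tilde nu_2$ and
\[
 \tilde g=a(n_1)\cL\tilde u+b(n_1)\nabla\tilde n-u_1\cdot\nabla\tilde u
  -\tilde u\cdot\nabla u_2+\tilde a\,\cL u_2+\tilde b\,\nabla n_2,
\]
with $|\tilde a|+|\tilde b|\le C_T|\tilde n|$. Integrate by parts once in
the terms containing $\nabla\tilde n$ or $\cL\tilde u$, using
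$\tilde n\nabla\tilde n=\frac12\nabla\tilde n^2$. Bound
$(\tilde a\,\cL u_2,\tilde u)$ by
$C_T\|\tilde n\|_{L^2}\|\cL u_2\|_{L^3}\|\tilde u\|_{L^6}$. All other
coefficients are bounded, and $|a(n_1)|\le C\delta$. The right side is
therefore at most
\[
 C\delta\|\nabla\tilde u\|_{L^2}^2+C_TZ\big(Z+\|\nabla\tilde u\|_{L^2}\big).
\]
For small $\delta_0$ we obtain $(Z^2)'\le C_TZ^2$, and hence $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Only the lower bounds remain. By \eqref{Qest} and \eqref{bound},
$\|Q(t)\|_{L^1}\le C\delta^2(1+t)^{-1}$. Let $U_*$ be as in
Proposition~\ref{linlow}. Then $U-U_*$ solves \eqref{lin} with source $Q$
and initial value $(0,u_0)$. By \eqref{low} and \eqref{data},
\[
 |\wh U(t,\xi)-\wh U_*(t,\xi)|\le C\delta\log(2+t)\qquad\text{for }|\xi|\le1.
\]
The $L^2(\Omega_t)$ norm of this difference is
$O(t^{-3/4}\log t)=o(t^{-1/4})$. Proposition~\ref{linlow} then shows that,
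for all large $t$,
\[
 \|\wh E(t)\|_{L^2(\Omega_t)}\ge c\,c_0t^{-\frac14},\qquad
 \|\wh u(t)\|_{L^2(\Omega_t)}\ge c\,c_0t^{-\frac14}.
\]
We have $|m|\ge\frac34|u|$ everywhere, and $|\wh n|\ge t^{-1/2}|\wh E|$ on
$\Omega_t$. Plancherel's theorem gives the three lower bounds.
\end{proof}

\section{Time decay in $L^q$}\label{sec4}

The $L^q$ rates are already contained in \eqref{final}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Since $l-1\ge2$, \eqref{sob} and \eqref{final} give, for $2\le q\le\infty$,
\begin{align*}
 \|n\|_{L^q}&\le CR^{\frac3q-\frac32}\|n\|_{2,R}\le C\delta R^{\frac3q-3},\\
 \|(m,E)\|_{L^q}&\le CR^{\frac3q-\frac32}\|(m,E)\|_{2,R}
   \le C\delta R^{\frac3q-2}.
\end{align*}
As $R^2$ is comparable to $1+t$, these are the stated rates.
\end{proof}

\end{document}
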